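\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\RR}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\keywords{Godbersen's conjecture, locally anti-blocking bodies, mixed volumes, coordinate projections, shadow systems}

\begin{document}

\title[Godbersen's inequality via coordinate projections]{Godbersen's inequality for locally anti-blocking bodies via coordinate projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Sadovsky's theorem that locally anti-blocking bodies satisfy Godbersen's inequality, with equality only for simplices. A single estimate of mixed volumes by coordinate projections does the work. Applied to the body, it gives the inequality. Applied to a slightly rotated copy, it gives the equality cases.
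\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

This note concerns the following conjecture of Godbersen \cite{Godbersen}, a term-by-term form of the Rogers--Shephard inequality for the difference body \cite{RS-difference}.

\begin{conj}
If $K\subset\RR^n$ is a convex body and $0<j<n$, then
\begin{equation}\label{eq:godbersen}
V_n(K[j],-K[n-j])\le\binom nj\vol_n(K),
\end{equation}
and the two sides agree exactly when $K$ is a simplex.
\end{conj}

For $I\subseteq[n]$, let $P_I$ be the orthogonal projection onto $E_I=\operatorname{span}\{e_i:i\in I\}$. A convex body $K$ is \textbf{locally anti-blocking} if $P_IK=K\cap E_I$ for every $I$. Equivalently, for each $x\in K$ the axis-parallel box with opposite corners $0$ and $x$ lies in $K$. We give a new proof of the following theorem of Sadovsky \cite{Sadovsky}, which extends the anti-blocking case due to Artstein-Avidan, Sadovsky and Sanyal \cite{AB-bodies}.

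\begin{thm}\label{thm:main}
Let $K\subset\RR^n$ be a locally anti-blocking convex body and let $0<j<n$. Then \eqref{eq:godbersen} holds, with equality if and only if $K$ is a simplex.
\end{thm}

The proof in \cite{Sadovsky} cuts $K$ into orthants and applies a reverse Kleitman inequality and a mixed volume formula from \cite{AB-bodies}. For the equality cases it also computes the mixed volumes of aligned simplices.

The conjecture has since been settled in full. Kotrbat\'y and Mouamine \cite{KM} proved \eqref{eq:godbersen} for all convex bodies by a very short monotonicity argument in $\RR^{2n}$. The equality cases take considerably more work. For polytopes, \cite{KM} uses the supports of mixed area measures and a combinatorial theorem of Develin. For general bodies, Fry\v{s}, Kotrbat\'y, Mouamine and Wang \cite{FKMW} extend that approach to touching cones. Friedland, Putterman and Szusterman \cite{FPS} instead combine the Alexandrov--Fenchel inequality, a higher-order Godbersen inequality and the extremal case of Minkowski's measure of symmetry.

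Our proof is limited to locally anti-blocking bodies, but it needs none of these tools. It uses only the linearity, monotonicity and affine covariance of mixed volumes, and both halves of the theorem come from the lemma below. Write $\vol_I(K)$ for the $|I|$-dimensional volume of $P_IK$, with $\vol_\emptyset(K)=1$.

\begin{lem}\label{lem:projections}
For any nonempty compact convex sets $K,L\subset\RR^n$ and $0\le j\le n$,
\[
\binom nj V_n(K[j],L[n-j])\le\sum_{|I|=j}\vol_I(K)\vol_{I^c}(L).
\]
\end{lem}

The plan of passing through products of complementary projections comes from \cite{AB-bodies,Sadovsky}, as does the reduction of the equality case to bodies with all vertices on the axes. We depart from those papers in two places. First, Lemma \ref{lem:projections} is proved in Section \ref{sec:projections} by averaging over the vertices of a cube, with no decomposition into orthants. Second, since the lemma holds for arbitrary convex sets, we may rotate $K$ before applying it. This replaces all mixed volume computations in the classification of the extremizers.

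\section{Definitions and classical results}\label{sec:def}

A \textbf{convex body} is a compact convex set with nonempty interior. (Without interior, both sides of \eqref{eq:godbersen} vanish.) The \textbf{mixed volume} $V_n$ is the symmetric function of $n$ nonempty compact convex sets in $\RR^n$ determined by
\[
\vol_n(\lambda_1K_1+\dots+\lambda_mK_m)=\sum_{i_1,\dots,i_n=1}^m\lambda_{i_1}\cdots\lambda_{i_n}V_n(K_{i_1},\dots,K_{i_n}),\qquad\lambda_i\ge0 .
\]
With $K[j]$ standing for $j$ copies of $K$, this gives
\begin{equation}\label{eq:expansion}
\vol_n(\lambda K+L)=\sum_{j=0}^n\binom nj\lambda^jV_n(K[j],L[n-j]).
\end{equation}
The mixed volume is Minkowski linear, translation invariant and increasing under inclusion in each argument. It is multiplied by $|\det T|$ when a linear map $T$ is applied to all arguments. See \cite[Section 5.1]{Schneider} for these facts.

We need two classical lemmas, and we include their proofs. The first is Shephard's convexity theorem for shadow systems \cite{Shephard}.

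\begin{lem}\label{lem:shadow}
Fix $e\in\RR^n$, and for $s\in\RR$ define $\pi_s:\RR^n\times\RR\to\RR^n$ by $\pi_s(x,y)=x+sye$. For nonempty compact convex sets $C_1,\dots,C_n\subset\RR^n\times\RR$, the function $s\mapsto V_n(\pi_sC_1,\dots,\pi_sC_n)$ is convex.
\end{lem}

\begin{proof}
The map $\pi_s$ is the projection along $v_s=(-se,1)$. By Cavalieri's principle,
\[
\vol_{n+1}(C+\lambda[0,v_s])=\vol_{n+1}(C)+\lambda\vol_n(\pi_sC)
\]
for compact convex $C$ and $\lambda\ge 0$. Taking $C=\sum_i\lambda_iC_i$ and comparing the coefficients of $\lambda\lambda_1\cdots\lambda_n$ gives
\[
V_n(\pi_sC_1,\dots,\pi_sC_n)=(n+1)V_{n+1}(C_1,\dots,C_n,[0,v_s]).
\]
Now $v_s$ is affine in $s$, and $[0,\theta v+(1-\theta)w]\subseteq\theta[0,v]+(1-\theta)[0,w]$ for $0\le\theta\le1$. The right-hand side is therefore convex in $s$, by monotonicity and linearity.
\end{proof}

The second is the volume formula behind the Rogers--Shephard inequality for sections and projections \cite{RS-sections}.

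\begin{lem}\label{lem:hull}
Let $|I|=j$ with $0<j<n$, and let $A\subset E_I$ and $B\subset E_{I^c}$ be compact convex sets containing $0$. Then
\[
\vol_j(A)\vol_{n-j}(B)=\binom nj\vol_n(\conv(A\cup B)).
\]
\end{lem}

\begin{proof}
For a compact convex set $C\subset\RR^m$ containing $0$, let $\|x\|_C=\inf\{t>0:x\in tC\}\in[0,\infty]$. Then
\[
\int_{\RR^m}e^{-\|x\|_C}\,dx=\int_0^\infty e^{-t}\vol_m(tC)\,dt=m!\vol_m(C).
\]
Since $\conv(A\cup B)=\bigcup_{0\le\theta\le1}(\theta A+(1-\theta)B)$, we have $\|x+y\|_{\conv(A\cup B)}=\|x\|_A+\|y\|_B$ for $x\in E_I$ and $y\in E_{I^c}$. The claim follows from Fubini's theorem.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We treat the inequality first and the equality cases second.

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main}]
The sets $P_IK$ and $P_{I^c}K$ lie in $K$ and contain $0$. By Lemmas \ref{lem:projections} and \ref{lem:hull},
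\begin{equation}\label{eq:chain}
\begin{aligned}
\binom njV_n(K[j],-K[n-j])&\le\sum_{|I|=j}\vol_I(K)\vol_{I^c}(K)\\
&=\binom nj\sum_{|I|=j}\vol_n\bigl(\conv(P_IK\cup P_{I^c}K)\bigr)\le\binom nj^2\vol_n(K),
\end{aligned}
\end{equation}
which is \eqref{eq:godbersen}.
\end{proof}

\begin{proof}[Proof of the equality cases in Theorem \ref{thm:main}]
Suppose that equality holds in \eqref{eq:godbersen}, and hence throughout \eqref{eq:chain}. We will use the fact that, since $0<j<n$, any two distinct indices are separated by some set $I$ of size $j$.

A proper compact convex subset of a convex body has smaller volume. Hence $K=\conv(P_IK\cup P_{I^c}K)$ whenever $|I|=j$, and every extreme point of $K$ lies in $E_I\cup E_{I^c}$ for all such $I$. An extreme point therefore cannot have two nonzero coordinates, and so
\[
K=\conv(S_1\cup\dots\cup S_n),\qquad\text{where } S_i=K\cap\RR e_i .
\]

Each $S_i$ is a segment containing $0$. We claim that $0$ is an endpoint of all but at most one of them. Suppose instead that $0$ is in the relative interior of, say, $S_1$ and $S_2$. For $\varepsilon>0$ define a linear map $T$ by
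\[
Te_1=e_1+\varepsilon e_2,\qquad Te_2=e_2-\varepsilon e_1,\qquad Te_i=e_i\quad(i\ge3),
\]
so that $\det T=1+\varepsilon^2$. Fix $\varepsilon$ so small that $P_{\{1\}}TS_2\subseteq S_1$ and $P_{\{2\}}TS_1\subseteq S_2$. For $J\subseteq[n]$ there are three cases.
\begin{itemize}
\item If $J$ contains neither $1$ nor $2$, then $P_JT=P_J$, so $\vol_J(TK)=\vol_J(K)$.
\item If $J$ contains both, then $P_JT=TP_J$, so $\vol_J(TK)=(1+\varepsilon^2)\vol_J(K)$.
\item If $J$ contains exactly one, say $1$, then $P_JT$ fixes $S_i$ for $i\in J$, maps $S_2$ into $S_1$, and maps the remaining segments to $0$. Thus $P_JTK=\conv\bigcup_{i\in J}S_i=P_JK$, and $\vol_J(TK)=\vol_J(K)$.
\end{itemize}
So when $K$ is replaced by $TK$, the positive number $\vol_I(K)\vol_{I^c}(K)$ is unchanged if $I$ separates $1$ from $2$, and is multiplied by $1+\varepsilon^2$ otherwise. At least one $I$ of size $j$ separates them. Applying Lemma \ref{lem:projections} to $TK$ and $-TK$, we get
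\begin{align*}
(1+\varepsilon^2)\binom njV_n(K[j],-K[n-j])&\le\sum_{|I|=j}\vol_I(TK)\vol_{I^c}(TK)\\
&<(1+\varepsilon^2)\sum_{|I|=j}\vol_I(K)\vol_{I^c}(K).
\end{align*}
This contradicts equality in the first line of \eqref{eq:chain}, and the claim follows.

After relabeling, $0$ is an endpoint of $S_2,\dots,S_n$. Since $0\in S_1$, the body $K$ is the convex hull of the two endpoints of $S_1$ and the nonzero endpoints of $S_2,\dots,S_n$. These are $n+1$ points, so $K$ is a simplex.

Conversely, we recall why simplices give equality. By affine covariance it suffices to consider $\Delta=\conv\{0,e_1,\dots,e_n\}$. For $\lambda>0$,
\[
\lambda\Delta-\Delta=\Bigl\{x\in\RR^n:\sum_i\max(x_i,0)\le\lambda,\ \sum_i\max(-x_i,0)\le1\Bigr\}.
\]
In each of the $\binom nk$ orthants with $k$ positive coordinates, this set is a product of two simplices and has volume $\lambda^k/(k!(n-k)!)=\binom nk\lambda^k\vol_n(\Delta)$. Comparing with \eqref{eq:expansion} gives $V_n(\Delta[j],-\Delta[n-j])=\binom nj\vol_n(\Delta)$.
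\end{proof}

\section{Mixed volumes and coordinate projections}\label{sec:projections}

It remains to prove the lemma stated in the introduction.

\begin{proof}[Proof of Lemma \ref{lem:projections}]
For $t\in[0,1]^n$ let $D_t=\operatorname{diag}(t_1,\dots,t_n)$, and put
\[
\varphi(t)=V_n\bigl((D_tK)[j],((\Id-D_t)L)[n-j]\bigr).
\]
This function is convex in each variable $t_i$ separately. Indeed, fix the other variables and let $D$ be the value of $D_t$ at $t_i=0$. In the notation of Lemma \ref{lem:shadow} with $e=e_i$, the sets $D_tK$ and $(\Id-D_t)L$ are the images under $\pi_{t_i}$ of the fixed compact convex sets
\[
\{(Dx,x_i):x\in K\}\quad\text{and}\quad\{(x-Dx,-x_i):x\in L\}.
\]

Using convexity in $t_1,\dots,t_n$ in turn, we see that the value of $\varphi$ at the center of the cube is at most its average over the vertices. At the center $\varphi=2^{-n}V_n(K[j],L[n-j])$, and at the vertices $D_t$ runs through the projections $P_I$. Hence
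\[
V_n(K[j],L[n-j])\le\sum_{I\subseteq[n]}V_n\bigl((P_IK)[j],(P_{I^c}L)[n-j]\bigr).
\]
Finally, $\lambda P_IK+P_{I^c}L$ is a Cartesian product, of volume $\lambda^{|I|}\vol_I(K)\vol_{I^c}(L)$. By \eqref{eq:expansion}, the term indexed by $I$ equals $\binom nj^{-1}\vol_I(K)\vol_{I^c}(L)$ if $|I|=j$, and vanishes otherwise.
\end{proof}

\begin{rems}
For locally anti-blocking $K$ and $L=-K$, Lemma \ref{lem:projections} is implicit in \cite{Sadovsky}, where its right-hand side appears as a sum over orthants. That case would not suffice in Section \ref{sec:proof}, because $TK$ need not be locally anti-blocking.

The lemma is also related to the argument of \cite{KM}, which, like Shephard's, applies monotonicity in a space of higher dimension. One can obtain the lemma from that argument by placing the $n$ coordinate segments, instead of $n$ copies of $K$, on the diagonal of $\RR^{2n}$.
\end{rems}

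\end{document}
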